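\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\VCSS}{\textsc{$k$-VCSS}}
\newcommand{\DAS}{\textsc{DAS}}
\newcommand{\boxproblem}[3]{%
\begin{center}\fbox{\begin{minipage}{0.93\linewidth}
{\centering\textsc{#1}\par}\smallskip
\begin{tabularx}{\linewidth}{@{}lX@{}}
\textbf{Input:} & #2\\
\textbf{Task:} & #3
\end{tabularx}\end{minipage}}\end{center}}

\title{A Single-Exponential Algorithm for $k$-Vertex-Connected\\ Spanning Subgraph with Base Independent of $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
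\maketitle

\begin{abstract}
We consider exact algorithms for the minimum-cost $k$-vertex-connected spanning subgraph problem.
The input is an $n$-vertex graph with edge costs in $\{0,\dots,W\}$ and, optionally, upper bounds on the degrees.
Enumerating the candidate solutions takes $2^{O(kn\log n)}$ time.
For edge connectivity this was improved to $2^{O(kn)}$ [Agrawal et al., Algorithmica 2022], a bound whose base still grows with $k$.
For vertex connectivity, we obtain a randomized algorithm that runs in $O^*(8^n\,2^{O(k^4\log^3 n)}\,W)$ time.
This is $O^*(8^{n+o(n)}W)$ whenever $k\le n^{1/4}/\log n$, although every solution has at least $kn/2$ edges.

The algorithm guesses $O(k^4\log^2 n)$ edges and two sets of $k$ roots.
After a correct guess, $k$-vertex-connectivity is equivalent to two rooted conditions.
By the GM-MDS theorem, each condition holds exactly when a determinant of order $n-k$ is nonzero.
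We sum the product of the two determinants over all spanning subgraphs by inclusion--exclusion over Pfaffians.
Every subgraph with a small vertex cut cancels from this sum.
\end{abstract}

\section{Introduction}

A basic task in network design is to select a cheapest set of edges that keeps all vertices connected after any $k-1$ failures.
When edges fail, the selected subgraph must be $k$-edge-connected.
When vertices fail, it must be $k$-vertex-connected.
This paper concerns the exact complexity of the vertex version as a function of the number $n$ of vertices.

For $k=1$, a minimum spanning tree is optimal.
For $k=2$ the problem is NP-hard, because a $2$-vertex-connected spanning subgraph with $n$ edges is a Hamiltonian cycle.
Much of the literature is therefore about approximation~\cite{CT00,CV14,Const26}, or about parameterization by the number of deleted edges~\cite{BKMS23} or added edges~\cite{KT26}.

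An edge-minimal solution has at most $kn$ edges~\cite{Mader72a}, so enumeration takes $2^{O(kn\log n)}$ time.
For tours, Bellman~\cite{Bellman62} and Held and Karp~\cite{HK62} replaced enumeration by an $O^*(2^n)$-time dynamic program.\footnote{The $O^*$ notation hides factors that are polynomial in the length of the input. Logarithms are to base $2$.}
Fomin, Lokshtanov, Panolan, and Saurabh obtained a single-exponential algorithm for strongly connected spanning subgraphs by means of representative sets~\cite{FLPS16}.
Agrawal, Misra, Panolan, and Saurabh extended this approach to $k$-edge-connectivity, with running time $2^{O(kn)}$~\cite{AMPS22}.
At low connectivity, ear decompositions also lead to single-exponential dynamic programs; see Jabal Ameli, Koana, Nederlof, and Wang~\cite{JKNW26}.
Recently reported subexponential algorithms for satisfiability have been carried over to tours and to several connectivity problems~\cite{KPSXZ26,TSP26}.
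We do not use them.

These exact algorithms leave two gaps.
First, none of them treats vertex connectivity for $k\ge3$.
Second, the exponent in~\cite{AMPS22} is proportional to the number of edges in a solution, so the running time is not $2^{O(n)}$ once $k$ grows.
We close both gaps for all $k$ up to $n^{1/4}/\log n$; see \Cref{tab:known}.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Connectivity & Range & Running time & Ref.\\
\midrule
Edge or vertex & Every $k$ & $2^{O(kn\log n)}$ & Enumeration\\
Edge or vertex & $k=2$, all degrees equal to $2$ & $O^*(2^n)$ & \cite{Bellman62,HK62}\\
Edge & Every $k$ & $2^{O(kn)}$ & \cite{AMPS22}\\
\midrule
Vertex & $k\le n^{1/4}/\log n$ & $O^*(8^{n+o(n)}W)$ & This work\\
\bottomrule
\end{tabular}
\caption{Exact algorithms for minimum-cost $k$-connected spanning subgraphs. The algorithm in the last row is randomized, and $W$ is the largest edge cost.}
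\label{tab:known}
\end{table}

Our method allows degree bounds at no extra cost, so we include them in the problem.

\boxproblem{$k$-Vertex-Connected Spanning Subgraph ($k$-VCSS)}
{A simple graph $G=(V,E)$ with $n$ vertices, integers $1\le k<n$ and $W\ge1$, costs $c\colon E\to\{0,\dots,W\}$, and a bound $\beta_v\in\{k,\dots,n-1\}$ for each $v\in V$.}
{Among the $k$-vertex-connected spanning subgraphs $H$ of $G$ with $d_H(v)\le\beta_v$ for all $v$, find one of least cost, or state that there is none.}

The choice $\beta_v=n-1$ gives the usual problem.
The choice $\beta_v=k$ asks for a cheapest $k$-vertex-connected $k$-factor.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
There is a randomized algorithm for \VCSS{} that runs in $O^*(8^n\,2^{O(k^4\log^3n)}\,W)$ time and in space polynomial in $n$ and $W$.
It never outputs an infeasible subgraph, and on a feasible instance it outputs an optimal one with probability at least $2/3$.
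For $k\le n^{1/4}/\log n$, the running time is $O^*(8^{n+o(n)}W)$.
\end{restatable}

The proof has a structural part and an algebraic part.
The structural part reduces \VCSS{} to \textsc{Doubly Anchored Subgraph} (\DAS), where connectivity is required only towards two prescribed sets of $k$ roots.
The algebraic part solves \DAS{} in $O^*(8^nW)$ time for every $k$.

Both parts build on known ideas.
Testing vertex connectivity from $k$ roots goes back to Even~\cite{Even75}, and Frank related rooted connectivity to matroid intersection~\cite{Frank09}.
Our use of minimal sets with a small boundary follows Mader~\cite{Mader72b} and the sublinear expanders of Koml\'os and Szemer\'edi~\cite{KS96}.
Characterizations of vertex connectivity by generic vectors are due to Linial, Lov\'asz, and Wigderson~\cite{LLW88} and to Lov\'asz, Saks, and Schrijver~\cite{LSS89}.
We need a characterization by Vandermonde vectors, which we take from the GM-MDS theorem~\cite{Lovett18,YH19}.
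We combine it with Lov\'asz's Pfaffian for linear matroid parity~\cite{Lovasz79} and with sieving in characteristic two~\cite{BHKK17}.

\Cref{thm:main} does not give a $2^{O(n)}$ bound when $k$ is much larger than $n^{1/4}$, and we leave that range open.
We also leave open whether the randomization and the linear dependence on $W$ can be removed.

\textbf{Organization.}
\Cref{sec:overview} outlines the proof, and \Cref{sec:prelim} collects notation and cited results.
\Cref{sec:reduction} contains the reduction to \DAS.
\Cref{sec:polynomial} encodes the solutions of \DAS{} in a polynomial.
\Cref{sec:evaluation} computes this polynomial and completes the proof of \Cref{thm:main}.

\section{Technical Overview}\label{sec:overview}

\subsection{Reduction to Anchored Subgraphs}

Call a graph \emph{anchored} at a set $R$ of $k$ vertices if every nonempty set that avoids $R$ has at least $k$ neighbors.
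An anchored graph may still have a cut of fewer than $k$ vertices, but then both sides of the cut meet $R$.
To exclude such cuts, we could guess $k$ disjoint paths between every two roots.
In an expander these paths are short, and the guess is cheap.

In general the paths are too long.
Consider a circular ladder with $k=3$.
Any three vertices include a nonadjacent pair, and three disjoint paths between that pair have $\Omega(n)$ edges in total.
A second root set removes this obstacle.
Put the two root sets in two disjoint short stretches of the ladder, and guess the edges of these stretches.
A cut that splits both root sets needs two vertices in each stretch, so it has at least four vertices.

We prove that every $k$-vertex-connected graph behaves in one of these two ways.
If it is not an expander, it contains two nonadjacent sets that are large compared with their boundaries.
We shrink each of them to a minimal such set $A$ and choose roots in $A$.
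Give weight $2$ to the vertices of $A$ and weight $1$ to its neighbors.
Minimality implies that every cut splitting $A$ has weight at least $k$, and that short paths witness this.
The two weight functions add up to at most $2$ at every vertex.
Hence a cut that splits both root sets has at least $k$ vertices.

\subsection{Algebraic Cancellation}

Let $t=n-k$, and suppose for the moment that the solution $H$ is $k$-regular.
Assign an indeterminate $a_w$ to each vertex $w$.
Let $g_u$ be the monic polynomial of degree $t-1$ whose zeros are the $a_w$ with $w\ne u$ and $w$ not adjacent to $u$.
If a nonempty set $X$ that avoids $R$ has fewer than $k$ neighbors, then the polynomials $g_u$ with $u\in X$ share so many zeros that they are linearly dependent.
The GM-MDS theorem gives the converse.
So $H$ is anchored at $R$ exactly when a $t\times t$ determinant $\det[g_u(y_v)]$ is nonzero.
The order of this determinant is less than $n$, whatever the number of edges of $H$.

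We need to sum the product of two such determinants over all $H$.
A Pfaffian can sum over all graphs a product of local determinants, one for each vertex.
It offers only one determinant per vertex, whereas we need two values $g_u(y)$ and $g_u(y')$.
Let $\Delta$ denote the Vandermonde determinant, and let $S_u$ be the zero set of $g_u$.
In characteristic two,
\[
 \frac{\Delta(S_u\cup\{y,y'\})}{y+y'}=\Delta(S_u)\,g_u(y)\,g_u(y').
\]
Thus one local determinant delivers both values.
The unwanted factor $y+y'$ can be divided out because the Pfaffian selects the columns for $y$ and $y'$ as a pair, and each pair has its own weight.
Vertices of degree larger than $k$ are handled by padding $S_u$ with private indeterminates.

\subsection{Runtime Analysis}

The Pfaffian accounts for all choices of edges in polynomial time.
It does not ensure that each vertex selects one pair $(y,y')$, nor that each evaluation point is selected once.
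These are $3n$ conditions, and inclusion--exclusion enforces them with $8^n$ Pfaffians.
Guessing the roots and the short paths contributes a factor $2^{O(k^4\log^3n)}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph-Theoretic Notions}

Graphs are simple and undirected.
For a vertex set $X$ of a graph $H$, let $N_H(X)$ be the set of vertices outside $X$ with a neighbor in $X$, and let $N_H[X]:=X\cup N_H(X)$.
We drop the subscript when the graph is clear.
For a function $w$ on the vertices, $w(X):=\sum_{v\in X}w(v)$.

A \emph{separation} of $H$ is a partition $(X,Z,Y)$ of $V(H)$ such that $X$ and $Y$ are nonempty and no edge joins them; $Z$ may be empty.
Its \emph{order} is $|Z|$.
It \emph{splits} a set $R$ if $R$ meets both $X$ and $Y$.
A graph with more than $k$ vertices is \emph{$k$-vertex-connected} if all its separations have order at least $k$.

Let $R\subseteq V(H)$ with $|R|=k$.
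The graph $H$ is \emph{anchored at $R$} if $|N_H(X)|\ge k$ for every nonempty $X\subseteq V(H)\setminus R$.
A $k$-vertex-connected graph is anchored at every such $R$.
Indeed, if $N[X]\ne V(H)$, then $(X,N(X),V(H)\setminus N[X])$ is a separation, and otherwise $R\subseteq N(X)$.

We use the optimality conditions for minimum-cost flows in the following form.

\begin{lemma}[{\cite[Chapter~9]{AMO93}}]\label{lem:potentials}
Consider a network with nonnegative integer arc costs $\gamma$ and with capacities that are positive integers or infinite.
If it has a flow of integer value $k$, then it has an integral minimum-cost flow of value $k$ and integer node potentials $\pi$ with the following properties.
Every unsaturated arc $xy$ satisfies $\pi(y)-\pi(x)\le\gamma(xy)$, and every arc $xy$ with positive flow satisfies $\pi(y)-\pi(x)\ge\gamma(xy)$.
\end{lemma}

\subsection{Algebraic Tools}

All fields have characteristic two.
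In particular, signs can be ignored, and determinants equal permanents.

\paragraph*{Vandermonde determinants.}
Write $\nu_r(z):=(1,z,\dots,z^{r-1})^{\mathsf T}$.
For a set $S$ of $r$ indeterminates, the matrix with columns $\nu_r(z)$, $z\in S$, has determinant
\[
 \Delta(S):=\prod_{\{z,z'\}\subseteq S,\ z\ne z'}(z+z').
\]
An empty product equals $1$.
The next result was conjectured by Dau, Song, and Yuen~\cite{DSY14}.
We state the algebraic form given in~\cite[Section~1.1]{Lovett18}.

\begin{theorem}[GM-MDS theorem~\cite{Lovett18,YH19}]\label{thm:gmmds}
Let $S_1,\dots,S_t$ be sets of $t-1$ indeterminates each.
Suppose that $|I|+|\bigcap_{i\in I}S_i|\le t$ for every nonempty $I\subseteq\{1,\dots,t\}$.
Then the $t$ polynomials $\prod_{a\in S_i}(z+a)$ in $z$ are linearly independent over the field of rational functions in these indeterminates with coefficients in $\FF_2$.
\end{theorem}

\paragraph*{Pfaffians.}
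A \emph{line} is a pair $(p,q)$ of vectors of equal dimension.
The following identity underlies Lov\'asz's algorithm for linear matroid parity~\cite{Lovasz79}.
It is a special case of the minor summation formula~\cite{IW95}.

\begin{lemma}\label{lem:pfaffian}
Let $(p_i,q_i)$, $i\in I$, be lines in a space of dimension $2r$, with weights $\mu_i$.
Then
\[
 \Pf\Bigl(\sum_{i\in I}\mu_i\,(p_iq_i^{\mathsf T}+q_ip_i^{\mathsf T})\Bigr)
 =\sum_{B\subseteq I,\ |B|=r}\det\bigl[p_i,q_i: i\in B\bigr]\prod_{i\in B}\mu_i .
\]
\end{lemma}

Over a finite field of characteristic two, the Pfaffian is the unique square root of the determinant.
It can therefore be computed in polynomial time.

\paragraph*{Identity testing and interpolation.}
A nonzero polynomial of total degree at most $d$ vanishes at a uniformly random point over a finite field $\FF$ with probability at most $d/|\FF|$~\cite{Schwartz80,Zippel79}.
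A univariate polynomial of degree at most $d$ can be recovered from $d+1$ values with $d\,(\log d)^{O(1)}$ field operations~\cite[Chapter~10]{GG13}.

\section{From \VCSS{} to \DAS}\label{sec:reduction}

This section reduces \VCSS{} to the following problem.

\boxproblem{Doubly Anchored Subgraph (DAS)}
{An instance $(G,k,W,c,\beta)$ of \VCSS, a set $F\subseteq E$, and sets $R_1,R_2\subseteq V$ of size $k$.}
{Among the spanning subgraphs $H$ of $G$ that contain $F$, satisfy $k\le d_H(v)\le\beta_v$ for all $v$, and are anchored at both $R_1$ and $R_2$, find one of least cost, or state that there is none.}

We call $(F,R_1,R_2)$ a \emph{certificate} if every separation of the graph $(V,F)$ that splits both $R_1$ and $R_2$ has order at least $k$.
Our aim is to find a small certificate inside every $k$-vertex-connected graph.
Throughout the section, let
\[
 L:=\log(2n)\qquad\text{and}\qquad \tau:=22kL .
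\]

\paragraph*{Short paths from expansion.}
We first show that expansion yields disjoint paths of small total length.

\begin{lemma}\label{lem:short}
Let $J$ be a graph with at most $n$ vertices, let $w\colon V(J)\to\{1,2\}$, and let $r,r'$ be distinct nonadjacent vertices.
Suppose that every separation $(X,Z,Y)$ of $J$ with $r\in X$ and $r'\in Y$ satisfies
\[
 w(Z)\ge k\qquad\text{and}\qquad \min\{|X|,|Y|\}\le\tau|Z| .
\]
Then $J$ has $k$ paths from $r$ to $r'$, not necessarily distinct, such that each vertex $v$ is an inner vertex of at most $w(v)$ of them and their total length is at most $21k\tau\log n$.
\end{lemma}

\begin{proof}
Build a network with source $r^+$, sink $(r')^-$, and nodes $v^-,v^+$ for every other vertex $v$.
The arc $v^-v^+$ has capacity $w(v)$ and cost $1$.
For every edge $uv$, add those of the arcs $u^+v^-$ and $v^+u^-$ whose ends exist, with infinite capacity and cost $0$.
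By the first hypothesis and the max-flow min-cut theorem, there is a flow of value $k$.
Take the flow and the potentials from \Cref{lem:potentials}, shifted so that $\pi(r^+)=0$, and let $d:=\pi((r')^-)$.
Every directed cycle has positive cost, so the flow decomposes into $k$ paths.
These give $k$ paths in $J$ that respect $w$.
Call a vertex other than $r,r'$ \emph{used} if it lies on one of them, and \emph{unused} otherwise.

Assign an interval to every vertex:
\[
 I_r:=(-\infty,0],\qquad I_{r'}:=[d,\infty),\qquad
 I_v:=\begin{cases}[\pi(v^-),\pi(v^+)]&\text{if $v$ is used},\\ [\pi(v^-),\pi(v^-)+1]&\text{if $v$ is unused}.\end{cases}
\]
A used vertex has $\pi(v^+)\ge\pi(v^-)+1$, and an unused vertex has $\pi(v^+)\le\pi(v^-)+1$.
Each arc $u^+v^-$ satisfies $\pi(v^-)\le\pi(u^+)$, with equality if it carries flow.
Two facts follow.
The intervals of adjacent vertices intersect.
Along each of the $k$ paths, the intervals of the inner vertices tile $[0,d]$, and each has length at least $1$.

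For $p\in\mathbb Z+\frac12$, let $X_p$, $Z_p$, and $Y_p$ consist of the vertices whose intervals lie to the left of $p$, contain $p$, and lie to the right of $p$, respectively.
If $0<p<d$, then $(X_p,Z_p,Y_p)$ is a separation with $r\in X_p$ and $r'\in Y_p$.
The set $Z_p$ then contains at most $k$ used vertices.
Let $n_p$ be the number of its unused vertices.
These all belong to $X_{p+1}$ and to $Y_{p-1}$.

Every used vertex lies in $Z_p$ for some $p$ with $0<p<d$.
We count the used vertices according to the type of $p$.
\begin{itemize}
\item Consider the points with $|X_p|<2k\tau$, and let $p^*$ be the largest one, if any.
All used vertices at these points lie in $X_{p^*}\cup Z_{p^*}$, so there are at most $2k\tau+k$ of them.
The same bound holds for the points with $|Y_p|<2k\tau$.
\item Consider a point with $2k\tau\le|X_p|\le|Y_p|$.
The second hypothesis gives $|X_p|\le\tau(k+n_p)\le |X_p|/2+\tau n_p$.
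Hence $|X_{p+1}|\ge|X_p|+n_p\ge(1+\frac1{2\tau})|X_p|$.
Since $|X_p|$ is nondecreasing in $p$ and at most $n$, there are at most $2\tau\log n$ such points.
The same bound holds for the points with $2k\tau\le|Y_p|\le|X_p|$.
\end{itemize}
So at most $4k\tau+2k+4k\tau\log n\le10k\tau\log n$ vertices are used.
Each of them lies on at most two paths, so the total length is at most $20k\tau\log n+k\le21k\tau\log n$.
\end{proof}

\paragraph*{Minimal heavy sets.}
Let $H$ be a $k$-vertex-connected graph on the vertex set $V$.
Put $\varepsilon:=1/L$ and $f(x):=x^{1-\varepsilon}$.
The function $f$ is increasing, concave, and subadditive, and
\begin{equation}\label{eq:f}
 x/2\le f(x)\le x\qquad\text{for }1\le x\le2n .
\end{equation}
For a nonempty set $A$ with $N_H[A]\ne V$, define its \emph{excess} by $\ex(A):=|N_H(A)|-k+1$.
The excess is at least $1$.
We call such a set $A$ \emph{heavy} if
\[
 f(|A|+k)\ge2k\ex(A).
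\]
By~\eqref{eq:f}, a heavy set has at least $k$ vertices.
Let $w_A$ be the function that equals $2$ on $A$, equals $1$ on $N_H(A)$, and equals $0$ elsewhere.

\begin{lemma}\label{lem:heavy}
Let $A$ be an inclusion-minimal heavy set, and let $(X,Z,Y)$ be a separation of the induced subgraph $H[N_H[A]]$ that splits $A$.
Then $w_A(Z)\ge k$ and $\min\{|X|,|Y|\}\le\tau|Z|$.
\end{lemma}

\begin{proof}
Let $A_1:=X\cap A$, $A_2:=Y\cap A$, $B_1:=X\setminus A$, and $B_2:=Y\setminus A$.
Write $x:=|A|+k$ and $x_i:=|A_i|+k$, so that $x=x_1+x_2+|Z\cap A|-k$.
We have $N_H(A_i)\subseteq Z\cup B_i$ and $|B_1|+|B_2|=|N_H(A)|-|Z\setminus A|$.
Since $2|Z|-|Z\setminus A|=w_A(Z)$, it follows that
\[
 \ex(A_1)+\ex(A_2)\le\ex(A)+w_A(Z)-k+1 .
\]
Both $A_i$ are nonempty proper subsets of $A$, so minimality gives $f(x_i)<2k\ex(A_i)$.
As $A$ is heavy, we obtain
\begin{equation}\label{eq:split}
 f(x_1)+f(x_2)<f(x)+2k\bigl(w_A(Z)-k+1\bigr).
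\end{equation}

Suppose that $w_A(Z)\le k-1$.
Then $x\le x_1+x_2$, so $f(x)\le f(x_1)+f(x_2)$.
This contradicts~\eqref{eq:split} and proves the first claim.

For the second claim, assume by symmetry that $x_1\le x_2$.
Subadditivity gives $f(x)\le f(x_1+x_2)+|Z|$, and concavity gives
\[
 f(x_1+x_2)\le f(x_2)+x_1f'(x_1)=f(x_2)+(1-\varepsilon)f(x_1).
\]
Substitute both bounds and $w_A(Z)\le2|Z|$ into~\eqref{eq:split}.
This yields $\varepsilon f(x_1)<|Z|+4k|Z|\le5k|Z|$, and hence $x_1\le10kL|Z|$ by~\eqref{eq:f}.

It remains to bound $|B_1|$.
We have $\ex(A_2)\le\ex(A)+|Z|-|B_1|$ and $x\le x_2+x_1+|Z|$.
Therefore
\[
 2k\ex(A)\le f(x)\le f(x_2)+x_1+|Z|<2k\bigl(\ex(A)+|Z|-|B_1|\bigr)+x_1+|Z| .
\]
Thus $|B_1|\le x_1+2|Z|$, and $|X|=|A_1|+|B_1|\le2x_1+2|Z|\le22kL|Z|=\tau|Z|$.
\end{proof}

\paragraph*{Constructing the certificate.}

\begin{lemma}\label{lem:certificate}
Every $k$-vertex-connected graph $H$ on $V$ has a certificate $(F,R_1,R_2)$ with $F\subseteq E(H)$ and $|F|\le500k^4L^2$.
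\end{lemma}

\begin{proof}
Let $J$ be an induced subgraph of $H$, let $w\colon V(J)\to\{1,2\}$, and let $R\subseteq V(J)$ have size $k$.
Suppose that the hypotheses of \Cref{lem:short} hold for every nonadjacent pair in $R$.
Define $F(J,w,R)$ to consist of the edges of $H$ inside $R$ and the edges of the paths that the lemma provides for the nonadjacent pairs.
Then
\[
 |F(J,w,R)|\le\tbinom k2\cdot21k\tau\log n\le250k^4L^2 .
\]
Extend $w$ by zero to $V$.
Consider a graph on $V$ that contains $F(J,w,R)$, and a separation $(X,Z,Y)$ of it with $r\in X\cap R$ and $r'\in Y\cap R$.
The vertices $r$ and $r'$ are nonadjacent in $H$, and each of their $k$ paths has an inner vertex in $Z$.
Hence $w(Z)\ge k$.

Suppose first that every separation $(X,Z,Y)$ of $H$ satisfies $\min\{|X|,|Y|\}\le\tau|Z|$.
Choose any set $R$ of $k$ vertices, and let $w\equiv1$.
Then $(F(H,w,R),R,R)$ is a certificate.

Otherwise, $H$ has a separation $(X,Z,Y)$ with $|X|,|Y|>\tau|Z|$.
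The set $X$ is heavy, because $\ex(X)\le|Z|$ and $f(|X|+k)\ge|X|/2\ge2k|Z|$.
The same holds for $Y$.
Choose inclusion-minimal heavy sets $A_1\subseteq X$ and $A_2\subseteq Y$, and sets $R_i\subseteq A_i$ of size $k$.
By \Cref{lem:heavy}, the set $F_i:=F(H[N_H[A_i]],w_{A_i},R_i)$ is defined for $i=1,2$.
Let $F:=F_1\cup F_2$.

The sets $A_1$ and $A_2$ are disjoint, and no edge joins them.
So $w_{A_1}(v)+w_{A_2}(v)\le2$ for every vertex $v$.
If a separation $(X',Z',Y')$ of $(V,F)$ splits both $R_1$ and $R_2$, then
\[
 2|Z'|\ge w_{A_1}(Z')+w_{A_2}(Z')\ge2k .
\]
Hence $(F,R_1,R_2)$ is a certificate.
\end{proof}

\begin{lemma}\label{lem:reduction}
For every feasible instance of \VCSS, there is a triple $(F,R_1,R_2)$ with $|F|\le500k^4L^2$ such that the corresponding instance of \DAS{} is feasible and each of its optimal solutions is optimal for \VCSS.
\end{lemma}

\begin{proof}
Apply \Cref{lem:certificate} to an optimal solution $H^*$ of \VCSS.
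The graph $H^*$ contains $F$, has minimum degree at least $k$, and is anchored at $R_1$ and $R_2$.
So it is feasible for \DAS.

It suffices to show that every feasible solution $H$ of \DAS{} is $k$-vertex-connected.
Suppose that $(X,Z,Y)$ is a separation of $H$ with $|Z|<k$.
Both $X$ and $Y$ have fewer than $k$ neighbors, so each of them meets both $R_1$ and $R_2$.
Since $F\subseteq E(H)$, the triple $(X,Z,Y)$ is also a separation of $(V,F)$.
This contradicts the definition of a certificate.
\end{proof}

\section{Reducing \DAS{} to a Padded-Subgraph Polynomial}\label{sec:polynomial}

Fix an instance of \DAS, and let $t:=n-k$.
From here on, $k$ is arbitrary.
We add every missing edge to $G$ with cost $n^2W$, which exceeds the total cost of the original edges.
An optimal solution then uses a new edge only if the original instance is infeasible.
So we may assume that $G$ is complete and that all costs are at most $n^2W$.
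For a spanning subgraph $H$, let $\overline H:=E\setminus E(H)$ be its set of omitted edges.
Minimizing the cost of $H$ is the same as maximizing $c(\overline H)$.

\paragraph*{Padding the degrees.}
Introduce indeterminates $a_u$, $y_u$, and $y'_u$ for each $u\in V$.
In addition, give each vertex $u$ a private set $Q_u$ of $\beta_u-k$ indeterminates, called \emph{spare points}.

A \emph{padded subgraph} is a pair $(H,D)$, where $H$ is a spanning subgraph containing $F$, and $D$ is a set of spare points with $|D\cap Q_u|=d_H(u)-k$ for every $u$.
For a given $H$, such a set $D$ exists exactly when $k\le d_H(u)\le\beta_u$ for every $u$.
Define
\[
 S_u:=\{a_v: uv\in\overline H\}\cup(D\cap Q_u)
 \qquad\text{and}\qquad
 g_u(z):=\prod_{a\in S_u}(z+a).
\]
Then $|S_u|=(n-1-d_H(u))+(d_H(u)-k)=t-1$.

\paragraph*{A determinant for each root set.}
For $R\subseteq V$ with $|R|=k$, let
\[
 \Gamma_R(H,D;y):=\det\bigl[g_u(y_v)\bigr]_{u,v\in V\setminus R}\cdot\prod_{u\in R}g_u(y_u).
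\]
The second factor is never the zero polynomial.
It is included so that every vertex is evaluated once.
Let $\Sigma(R)$ be the set of permutations of $V$ that fix each vertex of $R$.
In characteristic two,
\begin{equation}\label{eq:gamma}
 \Gamma_R(H,D;y)=\sum_{\sigma\in\Sigma(R)}\ \prod_{u\in V}g_u(y_{\sigma(u)}).
\end{equation}

\begin{lemma}\label{lem:anchored}
For every padded subgraph $(H,D)$, the polynomial $\Gamma_R(H,D;y)$ is nonzero if and only if $H$ is anchored at $R$.
\end{lemma}

\begin{proof}
The matrix $[g_u(y_v)]_{u,v\in V\setminus R}$ is the product of the $t\times t$ coefficient matrix of the polynomials $g_u$ and a nonsingular Vandermonde matrix.
Thus $\Gamma_R$ is nonzero exactly when the polynomials $g_u$ with $u\in V\setminus R$ are linearly independent.

For a nonempty set $X\subseteq V\setminus R$, let $Y_X:=V\setminus N_H[X]$.
Then $|X|+|Y_X|=n-|N_H(X)|$.
Moreover, $a_v$ belongs to all sets $S_u$ with $u\in X$ if and only if $v\in Y_X$.

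Suppose that $|N_H(X)|<k$ for some such $X$, so that $t-|Y_X|<|X|$.
The polynomials $g_u$ with $u\in X$ have degree $t-1$ and are multiples of $\prod_{v\in Y_X}(z+a_v)$.
They lie in a space of dimension $t-|Y_X|$ and are therefore dependent.

Conversely, suppose that $H$ is anchored at $R$.
If $|X|=1$, then $|X|+|\bigcap_{u\in X}S_u|=t$.
If $|X|\ge2$, the intersection contains no spare point, so
\[
 |X|+\Bigl|\bigcap_{u\in X}S_u\Bigr|=|X|+|Y_X|\le t .
\]
By \Cref{thm:gmmds}, the polynomials are independent.
\end{proof}

\paragraph*{The generating polynomial.}
Introduce an indeterminate $x_e$ for each $e\in E\setminus F$, an indeterminate $\lambda_s$ for each spare point $s$, and an indeterminate $\zeta$ for the cost.
Every padded subgraph satisfies $|D|=2|E(H)|-nk$.
For each $m\in\{0,\dots,n^2\}$ with $m\equiv nk\pmod2$, define
\[
 P_m:=\sum_{(H,D):\,|D|=m}
 \zeta^{c(\overline H)}\prod_{e\in\overline H}x_e\prod_{s\in D}\lambda_s\cdot
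 \Delta(D)\prod_{u\in V}\Delta(S_u)\cdot
 \Gamma_{R_1}(H,D;y)\,\Gamma_{R_2}(H,D;y'),
\]
where the sum ranges over padded subgraphs.
The degree of $P_m$ in $\zeta$ is at most $n^4W$.
Its total degree in the other indeterminates is at most $n^4/2+n^3/2+4n^2\le3n^4$.

\begin{lemma}\label{lem:encoding}
The \DAS{} instance has a feasible solution $H$ with $c(\overline H)=C$ if and only if the coefficient of $\zeta^C$ in $P_m$ is nonzero for some $m$.
\end{lemma}

\begin{proof}
Distinct padded subgraphs have distinct monomials in $x$ and $\lambda$, and the remaining factors do not involve these indeterminates.
So different summands cannot cancel each other.
The Vandermonde factors are nonzero.
By \Cref{lem:anchored}, the summand of $(H,D)$ is therefore nonzero exactly when $H$ is anchored at both $R_1$ and $R_2$.
\end{proof}

\section{Evaluating the Padded-Subgraph Polynomial}\label{sec:evaluation}

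\subsection{Inclusion--exclusion over Pfaffians}

Fix $m$ as above.
We work in the direct sum of a space $U_u$ of dimension $t+1$ for each $u\in V$ and a space $U_0$ of dimension $m$.
The total dimension $n(t+1)+m$ is even, because $m\equiv nk\pmod2$.
Let $b_u(z)$ be the vector $\nu_{t+1}(z)$ in $U_u$, and let $b_0(z)$ be the vector $\nu_m(z)$ in $U_0$.

\paragraph*{Three kinds of lines.}
Call a triple $(u,v,v')\in V^3$ \emph{admissible} if some $\sigma\in\Sigma(R_1)$ has $\sigma(u)=v$ and some $\sigma'\in\Sigma(R_2)$ has $\sigma'(u)=v'$.
The first condition says that $u=v\in R_1$ or $u,v\notin R_1$, and the second is analogous.
Let $\theta$ be a new indeterminate.
We use the following weighted lines.
\begin{itemize}
\item For each $e=uv\in E\setminus F$, the \emph{edge line} $(b_u(a_v),b_v(a_u))$ has weight $x_e\zeta^{c(e)}$.
Selecting it means omitting $e$.
\item For each $u\in V$ and $s\in Q_u$, the \emph{spare line} $(b_u(s),b_0(s))$ has weight $\lambda_s$.
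\item For each admissible triple $(u,v,v')$, the \emph{test line} $(b_u(y_v),b_u(y'_{v'}))$ has weight $\theta/(y_v+y'_{v'})$.
Its \emph{labels} are $(u,0)$, $(v,1)$, and $(v',2)$.
\end{itemize}
Let $\Lambda:=V\times\{0,1,2\}$.
For $T\subseteq\Lambda$, take all edge lines, all spare lines, and the test lines whose three labels lie in $T$.
Let $M_T$ be the matrix that \Cref{lem:pfaffian} associates with these lines.
We write $[\theta^n]$ for the coefficient of $\theta^n$.

\begin{lemma}\label{lem:identity}
We have $P_m=\sum_{T\subseteq\Lambda}[\theta^n]\Pf(M_T)$.
\end{lemma}

\begin{proof}
Expand each Pfaffian by \Cref{lem:pfaffian}.
Extracting the coefficient of $\theta^n$ keeps the sets $B$ of lines with exactly $n$ test lines.
If these lines miss $j$ labels, then $B$ appears for $2^j$ sets $T$, with the same contribution each time.
So $B$ cancels unless every label occurs.
There are $3n$ labels, and hence each label then occurs exactly once.
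The test lines of a surviving set $B$ are thus indexed by the triples $(u,\sigma(u),\sigma'(u))$, $u\in V$, for unique permutations $\sigma\in\Sigma(R_1)$ and $\sigma'\in\Sigma(R_2)$.

Let $H$ be the spanning subgraph that omits precisely the edges whose lines are in $B$.
It contains $F$.
Let $D$ be the set of spare points whose lines are in $B$.
Each vector of a line in $B$ lies in a single summand of the direct sum.
The determinant of $B$ therefore vanishes unless each summand receives as many vectors as its dimension.
For $U_0$, this means $|D|=m$.
For $U_u$, it means
\[
 (n-1-d_H(u))+|D\cap Q_u|+2=t+1,
\]
that is, $|D\cap Q_u|=d_H(u)-k$.
So $(H,D)$ is a padded subgraph with $|D|=m$.
Conversely, every such padded subgraph and every pair $(\sigma,\sigma')\in\Sigma(R_1)\times\Sigma(R_2)$ determine exactly one set $B$, and it has the size required in \Cref{lem:pfaffian}.

After reordering its columns, the matrix of $B$ is block diagonal with Vandermonde blocks.
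The block for $U_0$ has determinant $\Delta(D)$.
The block for $U_u$ has determinant
\[
 \Delta\bigl(S_u\cup\{y_{\sigma(u)},y'_{\sigma'(u)}\}\bigr)
 =\Delta(S_u)\,g_u(y_{\sigma(u)})\,g_u(y'_{\sigma'(u)})\,\bigl(y_{\sigma(u)}+y'_{\sigma'(u)}\bigr).
\]
The last factor cancels against the denominator in the weight of the test line at $u$.
Hence $B$ contributes
\[
 \zeta^{c(\overline H)}\prod_{e\in\overline H}x_e\prod_{s\in D}\lambda_s\cdot\Delta(D)\prod_{u\in V}\Delta(S_u)\cdot
 \prod_{u\in V}g_u(y_{\sigma(u)})\cdot\prod_{u\in V}g_u(y'_{\sigma'(u)}).
\]
Summing over $\sigma$ and $\sigma'$ and applying~\eqref{eq:gamma} gives the summand of $(H,D)$ in $P_m$.
\end{proof}

\subsection{Runtime analysis}

\begin{lemma}\label{lem:das}
For every $k$, there is a randomized algorithm for \DAS{} that runs in $O^*(8^nW)$ time and in space polynomial in $n$ and $W$, and whose answer is correct with probability at least $2/3$.
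\end{lemma}

\begin{proof}
We first compute the optimal value.
Let $\FF$ be the smallest field of characteristic two with at least $100n^6W$ elements.
Substitute independent uniformly random elements of $\FF$ for all indeterminates other than $\zeta$ and $\theta$.
If $y_v=y'_{v'}$ for some $v,v'$, report infeasibility.
Otherwise all weights are defined, and \Cref{lem:identity} remains valid after the substitution.

Fix $m$ and a value of $\zeta$.
The matrices $M_T$ have order at most $2n^2$, so their Pfaffians have degree at most $n^2$ in $\theta$.
Each coefficient $[\theta^n]\Pf(M_T)$ is therefore found in polynomial time by interpolation.
Adding these coefficients over the $8^n$ sets $T$ gives the value of $P_m$.
We repeat this for $n^4W+1$ values of $\zeta$ and interpolate, for every $m$.
The total time is $O^*(8^nW)$, and the space is polynomial in $n$ and $W$.

Let $C$ be the largest exponent of $\zeta$ with a nonzero coefficient in one of the resulting polynomials.
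Report $c(E)-C$, or report infeasibility if all the polynomials vanish.
By \Cref{lem:encoding}, a nonzero coefficient always comes from a feasible solution.
So the answer can be wrong only if $y_v=y'_{v'}$ for some $v,v'$, or if a fixed nonzero coefficient that encodes an optimal solution vanishes under the substitution.
This has probability at most $(n^2+3n^4)/|\FF|\le1/(25n^2)$.

To construct a solution, process the edges outside $F$ one at a time.
Add the current edge to $F$ if doing so leaves the optimal value unchanged.
Suppose that all computed values are correct.
Then some optimal solution $H$ contains the final set $F$.
An edge of $H$ cannot have been rejected, since $H$ itself shows that adding it preserves the optimum.
Hence $F=E(H)$.
At most $n^2$ values are computed, so all of them are correct with probability at least $24/25$.
\end{proof}

\mainthm*

\begin{proof}
Enumerate all triples $(F,R_1,R_2)$ with $F\subseteq E$, $|F|\le500k^4L^2$, and $|R_1|=|R_2|=k$.
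Their number is $n^{O(k^4\log^2n)}=2^{O(k^4\log^3n)}$, and they can be listed in polynomial space.
Run the algorithm of \Cref{lem:das} on each triple.
Check in polynomial time whether its output is a $k$-vertex-connected spanning subgraph of the input graph that obeys the degree bounds.
Return the cheapest subgraph that passes this check, or state that there is none.

The check ensures that no infeasible subgraph is returned.
If the instance is feasible, then the triple from \Cref{lem:reduction} yields an optimal solution with probability at least $2/3$.
The total time is $O^*(8^n\,2^{O(k^4\log^3n)}\,W)$.
Finally, if $k\le n^{1/4}/\log n$, then $k^4\log^3n\le n/\log n=o(n)$.
\end{proof}

\end{document}
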